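\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\be}{\mathbf e}
\newcommand{\w}{\omega}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\OFP}{(\Omega,\mathfrak{F},\PP)}
\DeclareMathOperator{\spanned}{span}
\begin{document}
\title[A short proof of exponential separation of type II]
{A short proof of exponential separation of type II for positive random
linear dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper gives a short proof of the theorem of Mierczy\'nski, Novo and Obaya
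on generalized exponential separation of type II in ordered Banach spaces. It
rests on an elementary submultiplicative inequality for positive operators,
Kingman's theorem and the uniform boundedness principle. The Birkhoff--Hopf
theorem, the dual semiflow and the Oseledets decomposition are not used. Two of
the original hypotheses, the separability of the dual space and the
integrability condition on the focusing constant, turn out to be superfluous.
The result is illustrated with scalar random delay equations in the space of
continuous functions.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with principal Floquet subspaces and exponential
separation for positive random linear skew-product semiflows. Its purpose is to
give a short and self-contained proof of the main theorem of Mierczy\'nski, Novo
and Obaya~\cite[Theorem~4.6]{MNO}, which provides a generalized exponential
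separation of type II under a focusing condition.

\smallskip
An \emph{exponential separation} is an invariant splitting into a line spanned
by a positive vector and a hyperplane on which the growth is exponentially
slower. Over a compact base it goes back to Ruelle~\cite{Rue}, Pol\'a\v{c}ik and
Tere\v{s}\v{c}\'ak~\cite{PT} and Shen and Yi~\cite{SY}. The solution operators
of a delay equation may annihilate positive vectors, which must then lie in the
hyperplane. Novo \emph{et al.}~\cite{NOS} introduced separations \emph{of
type~II} to allow for this.

\smallskip
Over a measurable base, Arnold \emph{et al.}~\cite{AGD} treated positive
matrices, and Mierczy\'nski and Shen~\cite{MS} built the theory in ordered
Banach spaces which was extended to type II in~\cite{MNO}. The proof
in~\cite{MNO} uses the completeness of Hilbert's projective metric and the
Birkhoff--Hopf theorem (see~\cite{Bir,EN}). It constructs a principal direction
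for the semiflow, transfers the focusing condition to the dual semiflow, repeats
the construction there, and compares the two Lyapunov exponents. Several steps
are referred to~\cite{MS}, and the dual space has to be separable. Kryspin
\emph{et al.}~\cite{KMNO} later dealt with nonseparable duals when an Oseledets
decomposition is available.

\smallskip
There are related results in discrete time. Horan~\cite{Hor} proved a
Perron--Frobenius theorem for cocycles on Banach spaces by means of Birkhoff's
inequality, independently of the multiplicative ergodic theorem. Bansaye
\emph{et al.}~\cite{BCG}, who also allow continuous time, and
Ligonni\`ere~\cite{Lig} work on spaces of measures and apply Doeblin's method to
auxiliary Markov operators. In~\cite{Hor,Lig} no nonzero positive vector is
annihilated.

\smallskip
The proof given here attaches to each positive operator $A$ a number
$\Delta(A)\in[0,1]$: the largest fraction of a vector of $AX^+$ that may remain
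after subtracting the best multiple of another one. Subtracting twice shows that
$\Delta(BA)\le\Delta(B)\,\Delta(A)$, and focusing gives $\Delta<1$ at time one.
Hence $\Delta$ decays exponentially along the semiflow. The decay in the past
gives the principal vector $w$. The decay in the future gives the hyperplane, as
the kernel of a functional whose value at a positive vector $u$ is the limit of
$\n{U_\w(t)\,u}/\n{U_\w(t)\,w(\w)}$. Every growth rate, the temperedness of the
projections included, comes from one ergodic lemma.

\smallskip
The individual devices have precedents. Subtracting a common part is Doeblin's
idea. One has $\Delta(A)=1-e^{-\tau}$, with $\tau$ the projective diameter of
$AX^+\setminus\{0\}$, and this factor is familiar from the weak form of
Birkhoff's inequality in Viana~\cite{Via}. Submultiplicative contraction
coefficients were applied to random matrices by Hennion~\cite{Hen}. The pullback
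definition of $w$ and the trapping of an orbit between two multiples of $w$ are
taken from~\cite{MS,MNO}, and semicontinuity is used for measurability as
in~\cite{Hor}. The interpolation between integer times and the coboundary
argument for temperedness are standard (see Arnold~\cite{Arn} and Lian and
Lu~\cite{LL}). The contribution of this paper is to arrange them so that the
projective metric and the whole dual theory can be left out.

\smallskip
The paper is organized as follows. Section~\ref{sec-prel} fixes the setting and
proves the ergodic lemma. In Section~\ref{sec-GPFS} the principal Floquet
subspaces and the functional are constructed. Section~\ref{sec-GES} contains the
main result, Theorem~\ref{main}, whose proof uses no result of~\cite{MS}
or~\cite{MNO}. Finally, Section~\ref{sec-delay} applies it to a delay equation
in a space with nonseparable dual.

\section{Preliminaries}\label{sec-prel}
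Let $\OFP$ be a complete probability space and $(\theta_t)_{t\in\R}$ a
measurable flow on it which preserves $\PP$. A set $G$ is \emph{invariant} if
$\theta_tG=G$ for all $t\in\R$. The flow is assumed to be \emph{ergodic}:
measurable invariant sets have measure $0$ or $1$. We put $\ln 0=-\infty$.

\subsection{Measurable linear skew-product semidynamical systems}
Let $X$ be a separable real Banach space with $\dim X\ge2$. A \emph{measurable
linear skew-product semidynamical system} $\Phi=((U_\w(t)),(\theta_t))$ is a
family of bounded linear operators $U_\w(t)$ on $X$, for $\w\in\Omega$ and
$t\ge0$, such that $(t,\w,u)\mapsto U_\w(t)\,u$ is jointly measurable and
\[
U_\w(0)=\mathrm{Id}_X,\qquad U_\w(t+s)=U_{\theta_s\w}(t)\,U_\w(s)
\quad\text{for } t,s\ge0 .
\]
A decomposition $X=E(\w)\oplus F(\w)$ into closed subspaces, given on an
invariant set, is \emph{invariant} if $U_\w(t)E(\w)=E(\theta_t\w)$ and
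$U_\w(t)F(\w)\subset F(\theta_t\w)$ for $t\ge0$. The associated projections
$P(\w)$, onto $F(\w)$ along $E(\w)$, are \emph{strongly measurable} if
$\w\mapsto P(\w)\,u$ is measurable for each $u\in X$, and \emph{tempered} if
$t^{-1}\ln\n{P(\theta_t\w)}\to0$ as $t\to\pm\infty$ for a.e.~$\w$.

\subsection{Ordered Banach spaces}
The space $X$ is ordered by a closed convex cone $X^+$, so that $u\le v$ means
$v-u\in X^+$. The cone is assumed to be \emph{reproducing}, that is,
$X=X^+-X^+$, and \emph{normal}. As in~\cite{MNO}, the norm is chosen to be
\emph{monotone}: $0\le u\le v$ implies $\n u\le\n v$
(see~\cite[V.3.1]{Sch}). A bounded linear operator $A$ is \emph{positive} if
$AX^+\subset X^+$.

\subsection{Assumptions}
We consider the following conditions on $\Phi$.

\smallskip
\noindent(\textbf{A1}) (Integrability) There is $g\in L_1\OFP$ such that, for
$\w\in\Omega$ and $0\le s\le1$,
\[
\ln^+\n{U_\w(s)}\le g(\w)\quad\text{and}\quad
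\ln^+\n{U_{\theta_s\w}(1-s)}\le g(\w).
\]

\noindent(\textbf{A2}) (Positivity) Every operator $U_\w(t)$ is positive.

\smallskip
\noindent(\textbf{A3}) (Focusing) (A2) holds, and there are a unit vector
$\be\in X^+$, with $U_\w(1)\,\be\ne0$ for all $\w$, and a measurable function
$\varkappa\colon\Omega\to[1,\infty)$ such that each $\w\in\Omega$ and $u\in X^+$
admit a number $\beta(\w,u)\ge0$ with
\begin{equation}\label{focusing}
\beta(\w,u)\,\be\le U_\w(1)\,u\le\varkappa(\w)\,\beta(\w,u)\,\be .
\end{equation}
Note that $\beta(\w,u)=0$ if and only if $U_\w(1)\,u=0$.

\begin{nota}\label{timeT}
These are the hypotheses of~\cite{MNO}, except that we require neither the
separability of $X^*$ nor $\ln^+\ln\varkappa\in L_1\OFP$. By a change of time
scale, the time $1$ may be replaced throughout by any $T>0$.
\end{nota}

\subsection{Growth rates}
We use Kingman's theorem~\cite{Kin} in the form given
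in~\cite[Theorem~10.1]{Wal}. \emph{If $\vartheta$ preserves $\PP$ and the
measurable functions $f_n\colon\Omega\to[-\infty,\infty)$ satisfy $f_1^+\in L_1$
and $f_{n+k}\le f_n+f_k\circ\vartheta^n$, then $f_n/n$ converges a.e.\ to a
function $f$ with $f^+\in L_1$ and
$\int f\,d\PP=\inf_n n^{-1}\int f_n\,d\PP$.} It yields the following lemma, in
which $\theta_1$ need not be ergodic.

\begin{lema}\label{rates}
Assume \textup{(A1)}. Let $r_\w(t)\ge0$ be defined for $t\ge0$ and $\w$ in an
invariant set of full measure, be measurable in $\w$, and satisfy
\[
r_\w(t+s)\le r_{\theta_s\w}(t)\,r_\w(s),\qquad
r_\w(t)\le\max\{1,\n{U_\w(t)}\}.
\]
Put $\lambda(r)=\inf_{n\ge1}n^{-1}\int_\Omega\ln r_\w(n)\,d\PP\in[-\infty,\infty)$.
Then, on an invariant set of full measure,
\[
\lim_{t\to\infty}\frac1t\ln r_\w(t)
=\lim_{t\to\infty}\frac1t\ln r_{\theta_{-t}\w}(t)=\lambda(r).
\]
\end{lema}
\begin{proof}
By Kingman's theorem, $n^{-1}\ln r_\w(n)\to f(\w)$ a.e., with
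$\int f\,d\PP=\lambda(r)$. For $n\le t\le n+1$, (A1) gives
\begin{equation}\label{interp}
\ln r_\w(n+1)-g(\theta_n\w)\le\ln r_\w(t)\le\ln r_\w(n)+g(\theta_n\w),
\end{equation}
and $g(\theta_n\w)/n\to0$ a.e.\ by the Borel--Cantelli lemma. Hence the lower
and upper limits $\underline f(\w)$, $\overline f(\w)$ of $t^{-1}\ln r_\w(t)$
equal $f$ a.e., and they are measurable because $\PP$ is complete.

By submultiplicativity, $\underline f$ and $\overline f$ are nondecreasing along
every orbit. So if $G$ is one of the sets $\{\underline f\ge c\}$ or
$\{\overline f\le c\}$, the sets $\theta_sG$ are nested. They have equal
measure, and therefore
$\bigcap_{s\in\R}\theta_sG=\bigcap_{n\in\Z}\theta_nG$ is an invariant subset of
$G$ of measure $\PP(G)$. By ergodicity $\PP(G)\in\{0,1\}$ for each $c$, so $f$
is a.e.\ constant, equal to $\lambda(r)$. For $c=\lambda(r)$, the intersection
of the two invariant subsets has full measure, and on it the first limit is
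$\lambda(r)$.

The same argument applies to $r_{\theta_{-t}\w}(t)$. This family is
submultiplicative over the reversed flow, its logarithms have the same
integrals, and it satisfies~\eqref{interp} with $g(\theta_{-n-1}\w)$ in place of
$g(\theta_n\w)$.
\end{proof}

\section{Generalized principal Floquet subspaces}\label{sec-GPFS}
In this section we construct the principal direction and show that every orbit,
once normalized, approaches it.

\begin{defi}
Let $w$ be a measurable map from an invariant set of full measure into
$X^+\setminus\{0\}$. The lines $E(\w)=\spanned\{w(\w)\}$ form a family of
\emph{generalized principal Floquet subspaces}, with \emph{generalized principal
Lyapunov exponent} $\lambda\in[-\infty,\infty)$, if for each $\w$ in that set
$U_\w(t)E(\w)=E(\theta_t\w)$ for all $t\ge0$ and
\[
\limsup_{t\to\infty}\frac1t\ln\n{U_\w(t)\,u}\le
\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)\,w(\w)}=\lambda
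\quad\text{for all }u\in X .
\]
\end{defi}

\begin{defi}
For $x,y\in X^+$ with $y\ne0$, let $\delta(x,y)$ be the least $\delta\in[0,1]$
such that
\begin{equation}\label{delta}
0\le x-m\,y\le\delta\,x\quad\text{for some }m\ge0,
\end{equation}
and let $\delta(x,0)=0$. For a positive operator $A$ put
\[
\Delta(A)=\sup_{u,v\in X^+}\delta(Au,Av)\in[0,1].
\]
\end{defi}
The values $m=0$, $\delta=1$ always satisfy~\eqref{delta}. Moreover,
\eqref{delta} is a closed condition and forces $m\le\n x/\n y$. By passing to
subsequences in $(m,\delta)$, we see that the least $\delta$ exists and that
$\delta(\cdot,\cdot)$ is lower semicontinuous on $X^+\times X^+$.

\begin{lema}\label{key}
Let $A$ and $B$ be positive operators.
\begin{itemize}
\item[(i)] $\Delta(BA)\le\Delta(B)\,\Delta(A)$.
\item[(ii)] $\n{x-y}\le2\,\Delta(A)$ for all unit vectors $x,y\in AX^+$.
\item[(iii)] Under \textup{(A3)}, $\Delta(U_\w(1))\le1-\varkappa(\w)^{-2}$.
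\end{itemize}
\end{lema}
\begin{proof}
(i) Let $u,v\in X^+$ with $BAv\ne0$. Choose $m\ge0$ such that $z=Au-m\,Av$
satisfies $0\le z\le\Delta(A)\,Au$. The definition of $\Delta(B)$, applied to
$z$ and $Av$, gives $m'\ge0$ with
\[
0\le Bz-m'BAv\le\Delta(B)\,Bz\le\Delta(B)\,\Delta(A)\,BAu ,
\]
and $Bz-m'BAv=BAu-(m+m')\,BAv$.

(ii) For some $m\ge0$ we have $|1-m|\le\n{x-m\,y}\le\Delta(A)$, and
$\n{x-y}\le\n{x-m\,y}+|1-m|$.

(iii) Let $u,v\in X^+$ with $U_\w(1)\,v\ne0$, and take
$m=\beta(\w,u)/(\varkappa(\w)\,\beta(\w,v))$. Then~\eqref{focusing} gives
$\varkappa(\w)^{-2}\,U_\w(1)\,u\le m\,U_\w(1)\,v\le U_\w(1)\,u$.
\end{proof}

Assume (A1) and (A3), and write $\Delta_\w(t)=\Delta(U_\w(t))$. By lower
semicontinuity, the supremum defining $\Delta$ may be taken over a fixed
countable dense subset of $X^+\times X^+$, so $\Delta_\w(t)$ is measurable
in~$\w$. Lemmas~\ref{rates} and~\ref{key} now provide an invariant set
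$\Omega_1$ of full measure on which
\begin{equation}\label{decay}
\lim_{t\to\infty}\frac1t\ln\Delta_\w(t)
=\lim_{t\to\infty}\frac1t\ln\Delta_{\theta_{-t}\w}(t)
=\lambda(\Delta)\le\int_\Omega\ln(1-\varkappa^{-2})\,d\PP<0 .
\end{equation}
The second limit gives the principal vector.

\begin{prop}\label{prop-w}
Under \textup{(A1)} and \textup{(A3)}, the limit
\begin{equation}\label{defw}
w(\w)=\lim_{t\to\infty}x_t(\w),\qquad
x_t(\w)=\frac{U_{\theta_{-t}\w}(t)\,\be}{\n{U_{\theta_{-t}\w}(t)\,\be}},
\end{equation}
exists for each $\w\in\Omega_1$. It is a unit vector, measurable in $\w$, and
\begin{equation}\label{wbounds}
\varkappa(\theta_{-1}\w)^{-1}\,\be\le w(\w)\le\varkappa(\theta_{-1}\w)\,\be .
\end{equation}
For $s,t\ge0$, the numbers $\rho_\w(s)=\n{U_\w(s)\,w(\w)}$ are strictly positive
and
\begin{equation}\label{winv}
U_\w(s)\,w(\w)=\rho_\w(s)\,w(\theta_s\w),\qquad
\rho_\w(t+s)=\rho_{\theta_s\w}(t)\,\rho_\w(s).
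\end{equation}
\end{prop}
\begin{proof}
By~\eqref{focusing} and induction, $U_\w(n)\,\be\ge c\,\be$ with some $c>0$, for
each $\w\in\Omega$ and each integer $n\ge1$. Hence $U_\w(t)\,\be\ne0$ for all
$t\ge0$, and $x_t(\w)$ is well defined.

For $s\ge t$, both $x_s(\w)$ and $x_t(\w)$ lie in $U_{\theta_{-t}\w}(t)X^+$.
Lemma~\ref{key}(ii) and~\eqref{decay} give
$\n{x_s(\w)-x_t(\w)}\le2\,\Delta_{\theta_{-t}\w}(t)\to0$. So the limit exists,
and it is measurable as the limit of the sequence $(x_n)$.

For $t\ge1$ we have $x_t(\w)\in U_{\theta_{-1}\w}(1)X^+$, whence
$\beta\,\be\le x_t(\w)\le\varkappa(\theta_{-1}\w)\,\beta\,\be$ for some $\beta$.
Taking norms, $\beta\le1\le\varkappa(\theta_{-1}\w)\,\beta$, and~\eqref{wbounds}
follows. In particular,
$\rho_\w(s)\ge\n{U_\w(s)\,\be}/\varkappa(\theta_{-1}\w)>0$. Finally,
$x_{t+s}(\theta_s\w)$ is the normalization of $U_\w(s)\,x_t(\w)$. Letting
$t\to\infty$ we get the first identity in~\eqref{winv}, which implies the second.
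\end{proof}

The first limit in~\eqref{decay} gives the functional that takes the place of
the dual semiflow.

\begin{prop}\label{prop-l}
Under \textup{(A1)} and \textup{(A3)}, for each $\w\in\Omega_1$ there are
$\ell_\w\in X^*$ and $C(\w)>0$ such that
\begin{equation}\label{rankone}
\Bigl\|\frac{U_\w(t)\,u}{\rho_\w(t)}-\ell_\w(u)\,w(\theta_t\w)\Bigr\|
\le C(\w)\,\Delta_\w(t)\,\n u\quad\text{for }t\ge1,\ u\in X .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $\ell_\w(w(\w))=1$, and $\w\mapsto\ell_\w(u)$ is measurable for each
$u\in X$;
\item[(ii)] $\ell_{\theta_s\w}\circ U_\w(s)=\rho_\w(s)\,\ell_\w$ for $s\ge0$;
\item[(iii)] for $u\in X^+$, $\ell_\w(u)=0$ if and only if $U_\w(1)\,u=0$.
\end{itemize}
\end{prop}
\begin{proof}
Fix $\w\in\Omega_1$ and write $V(t)=U_\w(t)/\rho_\w(t)$,
$w_t=w(\theta_t\w)=V(t)\,w(\w)$ and $\Delta_t=\Delta_\w(t)$. By
Lemma~\ref{key}, $\Delta_t\le\Delta_1<1$ for $t\ge1$, and by~\eqref{decay},
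$\Delta_t\to0$.

Let $u\in X^+$ and $t\ge1$. There is $m_t\ge0$ with
$0\le V(t)\,u-m_t\,w_t\le\Delta_t\,V(t)\,u$. Putting $M_t=m_t/(1-\Delta_t)$, we
obtain
\begin{equation}\label{trap}
m_t\,w_s\le V(s)\,u\le M_t\,w_s
\end{equation}
for $s=t$, and then for all $s\ge t$ by applying the positive operator
$U_{\theta_t\w}(s-t)$. Hence $\n{V(s)\,u}\in[m_t,M_t]$ for $s\ge t$. In
particular $m_t\le\n{V(t)\,u}\le M_1$, so
\[
M_t-m_t=\frac{m_t\,\Delta_t}{1-\Delta_t}\le\frac{M_1}{1-\Delta_1}\,\Delta_t\to0 .
\]
Consequently the limit
\begin{equation}\label{defl}
\ell_\w(u)=\lim_{s\to\infty}\n{V(s)\,u}\qquad(u\in X^+)
\end{equation}
exists and belongs to every interval $[m_t,M_t]$. Both $V(t)\,u$ and
$\ell_\w(u)\,w_t$ are within distance $M_t-m_t$ of $m_t\,w_t$. Therefore, for
some constant $c(u)$,
\begin{equation}\label{pointwise}
\n{V(t)\,u-\ell_\w(u)\,w_t}\le c(u)\,\Delta_t\quad\text{for all }t\ge1 .
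\end{equation}

Since $X=X^+-X^+$, every $u\in X$ admits numbers $\ell_\w(u)$ and $c(u)$
satisfying~\eqref{pointwise}. As $\n{w_t}=1$ and $\Delta_t\to0$, the number
$\ell_\w(u)$ is unique, hence linear in $u$, and
$|\ell_\w(u)|=\lim_n\n{V(n)\,u}$. The uniform boundedness principle, applied to
the operators $V(n)$, shows that $\ell_\w$ is bounded. Applied to the operators
$\Delta_t^{-1}\bigl(V(t)-\ell_\w(\cdot)\,w_t\bigr)$ with $t\ge1$ and
$\Delta_t>0$, it turns~\eqref{pointwise} into~\eqref{rankone}. (If $\Delta_t=0$,
the two inequalities coincide.)

On $X^+$, properties (i) and (ii) are immediate from~\eqref{defl}
and~\eqref{winv}, and they extend to $X$ by linearity. As for (iii), if
$\ell_\w(u)=0$ then $m_1=0$, so $M_1=0$ and $U_\w(1)\,u=0$ by~\eqref{trap}. The
converse is clear from~\eqref{defl}.
\end{proof}

\begin{teor}\label{floquet}
Under \textup{(A1)} and \textup{(A3)}, let
$\bar\lambda_1=\int_\Omega\ln\rho_\w(1)\,d\PP\in[-\infty,\infty)$. There is an
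invariant set $\Omega_2\subset\Omega_1$ of full measure such that, for
$\w\in\Omega_2$ and $u\in X$ with $\ell_\w(u)\ne0$,
\[
\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)}
=\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)\,u}=\bar\lambda_1 .
\]
In particular, the lines $E_1(\w)=\spanned\{w(\w)\}$ are generalized principal
Floquet subspaces with exponent $\bar\lambda_1$.
\end{teor}
\begin{proof}
By~\eqref{winv}, Lemma~\ref{rates} applies to $\rho$, with
$\lambda(\rho)=\bar\lambda_1$. By~\eqref{rankone},
$\n{U_\w(t)\,u}/\rho_\w(t)\to|\ell_\w(u)|>0$ and
$\n{U_\w(t)}/\rho_\w(t)\to\n{\ell_\w}\ge1$.
\end{proof}

\begin{nota}\label{same}
These are the objects of~\cite{MNO}, although the proofs do not need this fact.
There, $w$ is also given by~\eqref{defw}, and $w^*(\w)$ is the limit of the
normalized functionals $\be^*\circ U_\w(t)$, where $\be^*$ is a positive
functional with $\be^*(\be)=1$. By~\eqref{wbounds} and~\eqref{trap},
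$\be^*(V(t)\,u)/\be^*(w_t)\in[m_t,M_t]$ for $u\in X^+$. The uniform boundedness
principle shows, as above, that $\be^*\circ V(t)/\be^*(w_t)\to\ell_\w$ in norm.
Thus $w^*(\w)=\ell_\w/\n{\ell_\w}$.
\end{nota}

\section{Generalized exponential separation}\label{sec-GES}
We now show that the kernel of $\ell_\w$ is the required complement of
$E_1(\w)$. The following notion was introduced in~\cite{MNO}.

\begin{defi}
$\Phi$ admits a \emph{generalized exponential separation of type} II if there
are generalized principal Floquet subspaces $E(\w)=\spanned\{w(\w)\}$ and closed
hyperplanes $F(\w)$ such that, on an invariant set of full measure,
\begin{itemize}
\item[(i)] $F(\w)\cap X^+=\{u\in X^+\mid U_\w(1)\,u=0\}$;
\item[(ii)] $X=E(\w)\oplus F(\w)$ is an invariant decomposition with strongly
measurable and tempered projections;
\item[(iii)] $t^{-1}\ln\bigl(\n{U_\w(t)|_{F(\w)}}/\n{U_\w(t)\,w(\w)}\bigr)$
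tends to a constant $-\widetilde\sigma\in[-\infty,0)$ as $t\to\infty$.
\end{itemize}
\end{defi}

For $\w\in\Omega_1$ put $F_1(\w)=\ker\ell_\w$ and $\gamma(\w)=\n{\ell_\w}\ge1$.
The function $\gamma$ is measurable because $X$ is separable. By~\eqref{winv}
and Proposition~\ref{prop-l}(i)--(ii), $X=E_1(\w)\oplus F_1(\w)$ is an invariant
decomposition, and its projections are
\begin{equation}\label{defP}
P(\w)\,u=u-\ell_\w(u)\,w(\w).
\end{equation}

\begin{lema}\label{tempered}
Under \textup{(A1)} and \textup{(A3)}, if $\bar\lambda_1>-\infty$ then
$t^{-1}\ln\gamma(\theta_t\w)\to0$ as $t\to\pm\infty$, on an invariant set of
full measure.
\end{lema}
\begin{proof}
Let $r_\w(t)=\rho_\w(t)\,\gamma(\w)/\gamma(\theta_t\w)$. It is multiplicative
by~\eqref{winv}, and $r_\w(t)\le\n{U_\w(t)}$ by taking norms in
Proposition~\ref{prop-l}(ii). Apply Lemma~\ref{rates} to $\rho$ and to $r$.
Since $\bar\lambda_1$ is finite, the identity
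\[
\ln\gamma(\theta_t\w)-\ln\gamma(\w)=\ln\rho_\w(t)-\ln r_\w(t),
\]
used at $\w$ and at $\theta_{-t}\w$, shows that
$t^{-1}\ln\gamma(\theta_t\w)\to\bar\lambda_1-\lambda(r)$ as $t\to\pm\infty$, on
an invariant set of full measure. The finite functions $\ln\gamma\circ\theta_n$
all have the same distribution, so $n^{-1}\ln\gamma\circ\theta_n\to0$ in
probability. Hence $\bar\lambda_1-\lambda(r)=0$.
\end{proof}

\begin{teor}\label{main}
Assume \textup{(A1)}, \textup{(A3)} and $\bar\lambda_1>-\infty$. Then the
following hold on an invariant set $\Omega_0$ of full measure.
\begin{itemize}
\item[(1)] The projections $P(\w)$ of the invariant decomposition
$X=E_1(\w)\oplus F_1(\w)$ are strongly measurable and tempered.
\item[(2)] $F_1(\w)\cap X^+=\{u\in X^+\mid U_\w(1)\,u=0\}$.
\item[(3)] For each $u\in X\setminus F_1(\w)$,
\[
\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)}
=\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)\,u}=\bar\lambda_1 .
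\]
\item[(4)] There is a constant $\widetilde\sigma\in(0,\infty]$ such that, with
$\bar\lambda_2=\bar\lambda_1-\widetilde\sigma$,
\[
\lim_{t\to\infty}\frac1t\ln\frac{\n{U_\w(t)|_{F_1(\w)}}}{\n{U_\w(t)\,w(\w)}}
=-\widetilde\sigma,\qquad
\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)|_{F_1(\w)}}=\bar\lambda_2 .
\]
\end{itemize}
Thus $\Phi$ admits a generalized exponential separation of type \textup{II}.
\end{teor}
\begin{proof}
(1) Strong measurability follows from~\eqref{defP}. Since $\dim X\ge2$, $P(\w)$
is a nonzero projection, and so $1\le\n{P(\w)}\le2\,\gamma(\w)$.
Lemma~\ref{tempered} gives temperedness.

(2) and (3) are Proposition~\ref{prop-l}(iii) and Theorem~\ref{floquet}.

(4) Let $r_\w(t)=\n{U_\w(t)|_{F_1(\w)}}\le\n{U_\w(t)}$, which is
submultiplicative by the invariance of $F_1$. If $(u_j)$ is dense in $X$, then
$r_\w(t)$ is the supremum of $\n{U_\w(t)P(\w)\,u_j}/\n{P(\w)\,u_j}$ over those
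$j$ with $P(\w)\,u_j\ne0$, so it is measurable in $\w$. By Lemma~\ref{rates},
$t^{-1}\ln r_\w(t)\to\bar\lambda_2:=\lambda(r)$ on an invariant set of full
measure. By~\eqref{rankone},
\[
r_\w(t)\le C(\w)\,\Delta_\w(t)\,\rho_\w(t)\quad\text{for }t\ge1 .
\]
Together with~\eqref{decay} and the finiteness of $\bar\lambda_1$, this gives
$\widetilde\sigma:=\bar\lambda_1-\bar\lambda_2\ge-\lambda(\Delta)>0$, and both
limits follow.

We take as $\Omega_0$ the intersection of the last invariant set with $\Omega_2$
and the set of Lemma~\ref{tempered}.
\end{proof}

\begin{nota}
In view of Remarks~\ref{timeT} and~\ref{same}, Theorem~\ref{main}
contains~\cite[Theorem~4.6]{MNO} (numbered as in the arXiv version). If
$U_\w(1)$ annihilates no nonzero vector of $X^+$, then (2) reads
$F_1(\w)\cap X^+=\{0\}$ and the separation is of type I, which
gives~\cite[Theorem~4.8]{MNO}. The proof also shows that
$\widetilde\sigma\ge-\int_\Omega\ln(1-\varkappa^{-2})\,d\PP$. This bound is not
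sharp: Birkhoff's contraction ratio would put $(\varkappa-1)/(\varkappa+1)$ in
place of $1-\varkappa^{-2}$.
\end{nota}

\section{Scalar linear random delay differential equations}\label{sec-delay}
As an illustration, consider the equation
\begin{equation}\label{dde}
z'(t)=a(\theta_t\w)\,z(t)+b(\theta_t\w)\,z(t-1),
\qquad a,b\in L_1\OFP,\quad b\ge0 .
\end{equation}
In~\cite{MNO} it is studied in $\R\times L_p([-1,0],\R)$ with $1<p<\infty$.
Theorem~\ref{main} applies directly in $X=C([-1,0],\R)$, with the supremum norm
and the cone of nonnegative functions, although $X^*$ is not separable
(see~\cite{KMNO} for the approach through the Oseledets decomposition).

After setting $a=b=0$ on an invariant null set, both coefficients are locally
integrable along every orbit. With $I(t)=\int_0^ta(\theta_s\w)\,ds$, the
solution with initial function $u\in X$ is obtained step by step from
\begin{equation}\label{voc}
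z(t)=e^{I(t)}\Bigl(u(0)+\int_0^te^{-I(s)}\,b(\theta_s\w)\,z(s-1)\,ds\Bigr),
\qquad t\ge0 .
\end{equation}
Put $U_\w(t)\,u=z(t+\cdot)|_{[-1,0]}$. This is continuous in $(t,u)$, and
measurable in $\w$ by~\eqref{voc} and Fubini's theorem, so it defines a
measurable linear skew-product semidynamical system on $X$.

\begin{teor}
The semiflow generated by~\eqref{dde} on $C([-1,0],\R)$ admits a generalized
exponential separation of type \textup{II}, with time $T=2$ in place of $1$, and
$\bar\lambda_1\ge\int_\Omega a\,d\PP$.
\end{teor}
\begin{proof}
Let $h(\w)=\int_0^2(|a|+b)(\theta_s\w)\,ds$, which is integrable. Gronwall's
inequality gives $\n{U_{\theta_s\w}(t-s)}\le e^{h(\w)}$ for $0\le s\le t\le2$,
and hence (A1) with $T=2$.

Let $u\ge0$. By~\eqref{voc}, $z\ge0$ and $e^{-I(t)}z(t)$ is nondecreasing for
$t\ge0$. Hence $z\le e^{h(\w)}z(1)$ on $[0,1]$ and $z\ge e^{-h(\w)}z(1)$ on
$[1,2]$. With $\be\equiv1$, and since $\n{U_{\theta_1\w}(1)}\le e^{h(\w)}$, we
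obtain
\[
e^{-h(\w)}z(1)\,\be\le U_\w(2)\,u\le e^{2h(\w)}z(1)\,\be .
\]
For $u=\be$ we have $z(t)\ge e^{I(t)}>0$. Therefore (A3) holds with $T=2$ and
$\varkappa=e^{3h}$, and Birkhoff's ergodic theorem gives
$\bar\lambda_1\ge\int_\Omega a\,d\PP>-\infty$. Theorem~\ref{main} and
Remark~\ref{timeT} complete the proof.
\end{proof}

\end{document}
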